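\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ex}{\operatorname{\mathbb{E}xp}}
\newcommand{\irr}{\mathit{Irrat}_{\geq N}}
\newcommand{\pc}{\mathcal{PC}}
\newcommand{\ff}{\mathcal{IS}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\Bk}{\boldsymbol{k}}
\newcommand{\co}[1]{^{\circ {#1}}}

\begin{document}

\title[Post-critical sets of high type]
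{Post-critical sets of quadratic polynomials of high type:\\ a short proof of zero area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quadratic polynomials, neutral fixed point, post-critical set, porosity}
\subjclass[2020]{Primary 37F50; Secondary 37F25}

\begin{abstract}
We give a short proof of Cheraghi's theorem that the \emph{post-critical set} of
$P_\alpha(z)=e^{2\pi\alpha\Bi}z+z^2$ has zero area when $\alpha$ is of \emph{high type}.
One argument covers Brjuno and non-Brjuno values of $\alpha$. It shows that this set is
\emph{non-uniformly porous} at each of its non-zero points, including those on the boundary
of the Siegel disk. Beyond the near-parabolic renormalization of Inou and Shishikura, only
classical results are used. Neither the Brjuno sum nor a sharp estimate on the Fatou
coordinate is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\alpha$ be irrational, and consider the polynomial
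\[P_\alpha(z):=e^{2\pi\alpha\Bi}z+z^2 .\]
Its \emph{post-critical set} $\pc(P_\alpha)$, the closure of the orbit of the critical value,
is a compact subset of the Julia set $J(P_\alpha)$; see \cite{Mi06}. By \cite{Ly83}, it
attracts the orbit of almost every point of $J(P_\alpha)$. Petersen and Zakeri \cite{PZ04}
showed that the whole Julia set has zero area for almost every $\alpha$. On the other hand,
Buff and Ch\'eritat \cite{BC12} found values of $\alpha$ for which its area is positive, so
the area of the attractor has to be studied on its own.

The renormalization scheme of Inou and Shishikura \cite{IS06} controls the critical orbit
when $\alpha$ is of \emph{high type}, that is, when it belongs to
\[\irr:=\{[0;a_1,a_2,\dots]\mid a_i\geq N \text{ for all } i\}\]
for a sufficiently large universal constant $N$. With this scheme, Cheraghi proved that
$\pc(P_\alpha)$ has zero area for Brjuno $\alpha\in\irr$ \cite[Theorem~A]{Ch13}, and, by a
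different argument, for non-Brjuno $\alpha\in\irr$ \cite{Ch19}. Recently Lim \cite{Li26}
extended the conclusion to all $\alpha$, using the a priori bounds of Dudko and Lyubich
\cite{DL22}. The purpose of this note is to give a short proof for high type, in the
following stronger form.

\begin{mainthm}\label{T:main}
There are constants $N$ and $\eta>0$ with the following property. For every $\alpha\in\irr$
and every non-zero $z\in\pc(P_\alpha)$, there are arbitrarily small $r>0$ such that $B(z,r)$
contains a ball of radius $\eta r$ disjoint from $\pc(P_\alpha)$.

In particular, $\pc(P_\alpha)$ has zero area for every $\alpha\in\irr$.
\end{mainthm}

The second assertion follows from the first by the Lebesgue density theorem. In
\cite[Theorem~D]{Ch13} the first is obtained outside the closure of the Siegel disk, and a
footnote in the arXiv version doubts that it always holds on the boundary of that disk.
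Theorem~\ref{T:main} shows that it does. With \cite{Ly83} and the Poincar\'e recurrence
theorem, it also gives \cite[Corollary~B]{Ch13}.\footnote{Section~4 of \cite{Ch13} goes on to
identify the limit sets of typical orbits, by a separate argument that starts from the
vanishing of the area. We do not revisit that application.}

\begin{maincor}
For every $\alpha\in\irr$, the recurrent points in $J(P_\alpha)$ form a set of zero area, and
$J(P_\alpha)$ carries no absolutely continuous invariant probability measure.
\end{maincor}

Our general plan is Cheraghi's. A point $z_0$ of the post-critical set determines a point
$z_n$ on each level of the renormalization tower. One looks for holes near $z_n$ and carries
them back to $z_0$. If $\alpha_n$ is the rotation number on level $n$, the lower part of the
petal provides a hole whenever $|z_n|$ is not much smaller than $\alpha_n$. The difficulty lies
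with the points for which $|z_n|/\alpha_n$ is eventually small. In \cite{Ch13} they are handled
by an area computation, which rests on an optimal estimate for the derivative of the Fatou
coordinate, on Yoccoz's bound for the size of Siegel disks \cite{Yo95}, and on the convergence
of the Brjuno sum. In \cite{Li26} a distortion estimate is iterated to recover the Brjuno
function and the size of the Siegel disk, and porosity is obtained almost everywhere.

Two observations shorten the proof. The first disposes of the difficult points. If $|z_n|$
stays below a multiple of $\alpha_n$, then a point that is much closer to $0$ than $z_n$
remains so on all deeper levels. But a point of the critical orbit turns into the critical
value after finitely many levels. Hence the critical orbit misses a disk about $0$ of radius
comparable to $|z_n|$, and this disk serves as the hole (Lemma~\ref{L:holes}). Only an estimate
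up to a multiplicative constant is required. The persistence of the gap is reminiscent of the
head-start condition of \cite{RRRS11}, and it replaces the bound on heights that is derived
from the Brjuno condition in \cite[Section~3]{Ch13}.

The second observation is that the map carrying a hole back to the top level is a right factor
of a map which is at most six-to-one (Lemma~\ref{L:lift}). This controls its geometry in one
step. We need no contraction of hyperbolic metrics, no discussion of the critical points of the
changes of coordinates, and no nest of neighborhoods of the post-critical set.

Section~\ref{S:prelim} states what is taken from \cite{IS06,BC12}, and Section~\ref{S:tower}
relates consecutive levels of the tower. Theorem~\ref{T:main} is proved in
Section~\ref{S:area}, using two estimates that are derived from the Koebe theorem in
Section~\ref{S:fatou}.

\subsection*{Notations}
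\begin{itemize}
\item[--] $B(x,r)$ is the open ball of radius $r$ about $x$, $\dd:=B(0,1)$, and
$B(X,r):=\cup_{x\in X}B(x,r)$.
\item[--] $f\co{j}$ is the $j$-th iterate of $f$, and $\Bi$ is the imaginary unit.
\item[--] $v:=-4/27$ and $\ex(w):=v\cdot\overline{e^{2\pi\Bi w}}$. Thus
$|\ex(w)|=|v|e^{-2\pi\Im w}$ and $\ex^{-1}(v)=\zz$.
\item[--] A constant is \emph{universal} if it depends only on the constants and the domains
$U$, $U'$ in Theorem~\ref{T:IS}. The constants implied by $O(\cdot)$ are universal. For
positive quantities, $a\preceq b$ means $a=O(b)$, and $a\asymp b$ means $a\preceq b\preceq a$.
\item[--] Universal constants do not depend on $N$. At finitely many places we assume that $N$
exceeds some universal constant.
\end{itemize}

\section{Preliminaries on near-parabolic renormalization}\label{S:prelim}

\subsection{The Inou-Shishikura class}
Let $P(z):=z(1+z)^2$. Inou and Shishikura specify a Jordan domain $U$ containing $0$ and the
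critical point $-1/3$; its shape plays no role here. The class $\ff_\alpha$ consists of the maps
\[P\circ\varphi^{-1}\colon\varphi(U)\to\cc,\qquad \varphi\colon U\to\cc \text{ univalent},\quad
\varphi(0)=0,\quad \varphi'(0)=e^{-2\pi\alpha\Bi}.\]
Their critical value is $v$. So is that of
$Q_\alpha(z):=e^{2\pi\alpha\Bi}z+\frac{27}{16}e^{4\pi\alpha\Bi}z^2$, which is linearly
conjugate to $P_\alpha$.

The next theorem is the starting point of \cite{Ch13} as well. It collects Theorem~2.1 and Main
Theorems~1 and~3 of \cite{IS06}, in the form given in \cite[Propositions~12 and~13]{BC12}. For
the uniformity of the constants see also \cite[Section~2]{Ch19} and \cite[Section~2]{SY}.

\begin{thm}[Inou-Shishikura]\label{T:IS}
There are positive constants $\alpha_*$ and $\Bk$, and a simply connected domain $U'$ with
$\overline U\subset U'\subset\cc\setminus\{-1\}$, such that the following hold for all
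$\alpha\in(0,\alpha_*]$ and $h\in\ff_\alpha\cup\{Q_\alpha\}$.
\begin{itemize}
\item[i.] $|h''(0)|\geq2$, and $h$ has a fixed point $\sigma$ with $0<|\sigma|\leq\Bk\alpha$.
\item[ii.] There are a strip $\Sigma=\{0<\Re w<\ell\}$, with $|\ell-1/\alpha|\leq\Bk$, and a
conformal map $\phi$ from $\Sigma$ onto a bounded Jordan domain in $\Dom h\setminus\{0\}$, such
that
\[\phi(1)=v,\qquad \phi(w+1)=h(\phi(w))\ \text{ whenever } w,w+1\in\Sigma .\]
We have $\phi(w)\to0$ as $\Im w\to+\infty$, and $\phi(w)\to\sigma$ as $\Im w\to-\infty$. Some
continuous branch of $\arg\phi$ is bounded by $\Bk$ in absolute value.
\item[iii.] There are a positive integer $k\leq\Bk$, an open set
$S\subset\Sigma\cap\{\Re w>2\}$, and a holomorphic map $E\colon S\to\{0<\Re w<2\}$ such that
$h\co{k}\circ\phi$ is defined on $S$ and equals $\phi\circ E$. The map $E$ commutes with integer
translations, so it projects under $\ex$ to a map $\rr h$ on $\ex(S)$. One sets $\rr h(0):=0$.
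\item[iv.] There is a univalent map $\psi\colon U'\to\ex(S)\cup\{0\}$, with $\psi(0)=0$ and
$\psi'(0)=e^{-2\pi\Bi/\alpha}$, such that $\rr h=P\circ\psi^{-1}$ on $\psi(U')$.
\end{itemize}
\end{thm}

The domain $\phi(\Sigma)$ is the \emph{petal}, $\phi^{-1}$ is the \emph{perturbed Fatou
coordinate}, and $\rr h$ is the \emph{renormalization} of $h$. In the notation of \cite{BC12},
$\phi(S)$ is the set $V_h^{-k}\cup W_h^{-k}$, a pullback of a sector of width two.

\subsection{Successive renormalizations}
Fix $\alpha\in\irr$. Let $\alpha_0:=\alpha$, let $\alpha_{n+1}$ be the fractional part of
$1/\alpha_n$, and put
\[L_n:=1/\alpha_n>N .\]
Let $f_0$ be the restriction of $Q_\alpha$ to a large disk $U_0$ that contains both the petal
and $Q_\alpha^{-1}(U_0)$. Then every orbit segment that ends in the petal lies in $U_0$. For
$n\geq1$, let $\psi_n$ be the map given by Theorem~\ref{T:IS}-iv for $f_{n-1}$, and let
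$f_n\in\ff_{\alpha_n}$ be the map $P\circ\psi_n^{-1}$ on $U_n:=\psi_n(U)$. We write $\Sigma_n$
and $\phi_n$ for the strip and the conformal map associated with $f_n$.

Choose $\rho<1<r_0$ and a conformal map $\tau$ from $B(0,r_0)$ onto $U'$ with $\tau(0)=0$ and
$\overline U\subset\tau(B(0,\rho))$. For $n\geq1$ put
\[\lambda_n:=\psi_n\circ\tau,\qquad V_n:=\lambda_n(\dd)\supset\overline{U_n}.\]
The formula $f_n\circ\lambda_n=P\circ\tau$ extends $f_n$ to $V_n$. Iteration, however, always
refers to the smaller domain: a point \emph{can be iterated $q$ times} by $f_n$ if the first $q$
terms of its orbit lie in $U_n$.

The maps $\lambda_n$ are univalent on $B(0,r_0)$, fix $0$, and have
$|\lambda_n'(0)|=|\tau'(0)|$. By the Koebe theorem they lie in a compact family of univalent
maps. Hence, for a suitable branch of the logarithm,
\begin{equation}\label{E:lambda}
|\lambda_n(u)-\lambda_n(u')|\asymp|u-u'|,\qquad \log\frac{\lambda_n(u)}{u}=O(1)
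\qquad(u,u'\in\dd).
\end{equation}
In particular, $V_n$ lies between two balls about $0$ of universal radii. As $P(\tau(u))/u$ has
no zeros in $B(0,r_0)$, for $n\geq1$ and $z\in V_n$ we also get
\begin{equation}\label{E:f}
\log\frac{f_n(z)}{z}=O(1),\qquad
\frac{f_n(z)-z}{z}=2\pi\Bi\alpha_n+b_nz+O(\alpha_n^2+|z|^2).
\end{equation}
Here $b_n:=f_n''(0)/2$, and $|b_n|\asymp1$ by Theorem~\ref{T:IS}-i.

\section{The tower of renormalizations}\label{S:tower}

\subsection{Extending the changes of coordinates}
As in \cite{Ch13}, we extend $\phi_n$ to the right by the dynamics. We go well beyond one full
turn around $0$. For $n\geq0$ let
\[D_n:=\ex^{-1}(V_{n+1}),\qquad W_n:=\{w\in D_n\mid 0<\Re w<5L_n/3\}.\]

\begin{lem}\label{L:return}
For $n\geq0$, the rule $\phi_n(w+1)=f_n(\phi_n(w))$ extends $\phi_n$ to a holomorphic map
$\Sigma_n\cup W_n\to U_n\setminus\{0\}$. There is a map $E_n\colon D_n\to\cc$ with
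\[\ex\circ E_n=f_{n+1}\circ\ex,\qquad E_n(w+1)=E_n(w)+1,\qquad E_n(w)=w-L_n+O(1),\]
such that
\begin{equation}\label{E:return}
E_n(w)\in\Sigma_n\ \text{ and }\ \phi_n(w)=\phi_n(E_n(w))\qquad
\text{if } w\in W_n \text{ and } \Re E_n(w)\geq1 .
\end{equation}
\end{lem}

\begin{proof}
Let $k$, $S$, $E$ be associated with $f_n$. By Theorem~\ref{T:IS}-iv, $D_n\subset S+\zz$, so we
may define
\[E_n(s+k+j):=E(s)+j\qquad(s\in S\cap D_n,\ j\in\zz).\]
This is a continuous lift of $f_{n+1}$ that commutes with integer translations. The set $D_n$ is
connected. By \eqref{E:f}, the imaginary part of $E_n(w)-w$ is $O(1)$, and its real part varies
by $O(1)$. Take any $s\in S\cap D_n$. We have $s+k\notin\Sigma_n$, since otherwise
$\phi_n(s+k)=\phi_n(E(s))$ would contradict the injectivity of $\phi_n$ on $\Sigma_n$. Thus
$\Re(s+k)=L_n+O(1)$, whereas $0<\Re E_n(s+k)<2$. It follows that $E_n(w)=w-L_n+O(1)$.

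Now let $w=s+k+j\in W_n$ with $\Re E_n(w)\geq1$. Then $j\geq0$, and
$\Re E_n(w)\leq2L_n/3+O(1)$, so $E_n(w)\in\Sigma_n$. Therefore
\[f_n\co{(k+j)}(\phi_n(s))=f_n\co{j}(\phi_n(E(s)))=\phi_n(E_n(w)).\]
This orbit ends in the petal, so it avoids $0$. Hence the rule defines $\phi_n$, with values in
$U_n\setminus\{0\}$, at $w$ and at the points $w-1,w-2,\dots$ of $W_n$, and \eqref{E:return}
holds. Every point of $W_n$ is reached in this way. Locally the extension has the form
$w\mapsto f_n\co{i}(\phi_n(w-i))$ with $w-i\in\Sigma_n$, so it is holomorphic.
\end{proof}

\begin{lem}\label{L:arg}
For $n\geq1$, $\arg\phi_n$ has a continuous branch on $W_n$ which is $O(1)$.
\end{lem}

\begin{proof}
Let $A$ be the branch of $\arg\phi_n$ on $\Sigma_n$ from Theorem~\ref{T:IS}-ii. There is a
continuous branch $\theta(z)$ of $\arg(f_n(z)/z)$ on $V_n$ such that
\[A(w+1)=A(w)+\theta(\phi_n(w))\]
whenever $w,w+1\in\Sigma_n$. Since $A=O(1)$, \eqref{E:f} gives $\theta=O(1)$. This equation
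extends $A$ to a continuous branch of $\arg\phi_n$ on $W_n$.

Let $w\in W_n$. If $\Re E_n(w)<2$, then $w-j\in\Sigma_n$ for some integer $0\leq j=O(1)$, and so
$A(w)=O(1)$. Otherwise choose $j\geq1$ with $1\leq\Re E_n(w-j)<2$. By \eqref{E:return},
$\phi_n(w-i)=\phi_n(E_n(w)-i)$ for $0\leq i\leq j$. Hence
\[A(w)-A(w-j)=A(E_n(w))-A(E_n(w)-j)=O(1),\]
and $A(w-j)=O(1)$ by the first case.
\end{proof}

\subsection{The critical orbits}
Define
\[\Sigma_n':=\{1\leq\Re w\leq L_n/2\},\qquad
\pi_n:=\ex\circ(\phi_n|_{\Sigma_n'})^{-1}\colon\phi_n(\Sigma_n')\to\cc .\]
Let $\Gamma_n$ be the orbit of $v$ under $f_n$, and let $\omega_n$ be its set of subsequential
limits. The next lemma is the usual correspondence between orbits on consecutive levels (compare
\cite{BC12} and \cite[Section~2]{Ch13}).

\begin{lem}\label{L:orbits}
For every $n\geq0$ the following hold.
\begin{itemize}
\item[i.] If $\pi_n(z)$ can be iterated $q\geq0$ times by $f_{n+1}$, then $z$ can be iterated
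$q+1$ times by $f_n$. The point $v$ can be iterated indefinitely by $f_n$.
\item[ii.] For every $j\geq1$ there are $w\in W_n$ and $0\leq i<j$ with
$\phi_n(w)=f_n\co{j}(v)$ and $\ex(w)=f_{n+1}\co{i}(v)$.
\item[iii.] $\pi_n$ maps $\Gamma_n\cap\phi_n(\Sigma_n')$ into $\Gamma_{n+1}$.
\item[iv.] For every $z\in\omega_n\setminus\{0\}$ there is $w\in W_n$ with $\phi_n(w)=z$,
$\ex(w)\in\omega_{n+1}$, and $0.1\,L_n\leq\Re w\leq1.2\,L_n$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $w\in\Sigma_n'\cap D_n$, $w'\in\Sigma_n'$, and $\ex(w')=f_{n+1}(\ex(w))$. Then
$w'=E_n(w+t)$ for an integer $t$, and \eqref{E:return} gives
\begin{equation}\label{E:step}
\phi_n(w')=f_n\co{t}(\phi_n(w)),\qquad t=L_n+\Re(w'-w)+O(1)\geq1 .
\end{equation}

\emph{Part i.} By \eqref{E:step}, each step of the orbit of $\pi_n(z)$ lifts to at least one
step of the orbit of $z$. The lifted orbit ends in $\phi_n(\Sigma_n')\subset U_n$, so one more
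step is possible. The last claim follows by induction on $q$, as $\pi_m(v)=v$ for all $m$.

\emph{Part ii.} Let $a:=\lceil L_n/10\rceil\geq2$. Let $\zeta_i$ be the point with
$\ex(\zeta_i)=f_{n+1}\co{i}(v)$ and $a\leq\Re\zeta_i<a+1$, so that $\zeta_0=a$. By
\eqref{E:step}, there are integers $t_i=L_n+O(1)$ such that the orbit of $v$ under $f_n$ is the
image under $\phi_n$ of the sequence
\begin{equation}\label{E:list}
1,\dots,a-1;\qquad \zeta_0,\dots,\zeta_0+t_0-1;\qquad \zeta_1,\dots,\zeta_1+t_1-1;\qquad\dots
\end{equation}
All these points lie in $W_n$. From $\zeta_0$ on, their real parts lie in
$[0.1\,L_n,1.2\,L_n]$. The points before $\zeta_0$ project under $\ex$ to $v$. The block of
$\zeta_i$ projects to $f_{n+1}\co{i}(v)$, and it starts at a time $j\geq a-1+i>i$.

\emph{Part iii.} Let $w'\in\Sigma_n'$ and $\phi_n(w')=\phi_n(w)$, with $w$ in \eqref{E:list}. If
$w\in\Sigma_n$, then $w'=w$ and $\ex(w')\in\Gamma_{n+1}$. Otherwise $\Re E_n(w+l)\geq1$ for some
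integer $0\leq l=O(1)$, and then
\[\phi_n(w'+l)=\phi_n(w+l)=\phi_n(E_n(w)+l).\]
Both $w'+l$ and $E_n(w)+l$ lie in $\Sigma_n$. So $w'=E_n(w)$, and
$\ex(w')=f_{n+1}(\ex(w))\in\Gamma_{n+1}$.

\emph{Part iv.} Take a subsequence of \eqref{E:list} along which $\phi_n$ tends to $z$. Its
imaginary parts are bounded below, because $V_{n+1}$ is bounded. They are bounded above, because
$z\neq0$ while $\phi_n(w)\to0$ as $\Im w\to+\infty$ in $W_n$. Let $w$ be a limit point. Then
$\ex(w)\in\omega_{n+1}\subset\overline{U_{n+1}}\subset V_{n+1}$, so $w\in W_n$ and
$\phi_n(w)=z$.
\end{proof}

\subsection{Going down and up the tower}
Fix $z_0\in\omega_0\setminus\{0\}$. By Lemma~\ref{L:orbits}-iv we may choose, for all $n\geq0$,
points $z_n\in\omega_n\setminus\{0\}$ and $w_n\in W_n$ with
\begin{equation}\label{E:chain}
z_n=\phi_n(w_n)\in U_n,\qquad z_{n+1}=\ex(w_n),\qquad 0.1\,L_n\leq\Re w_n\leq1.2\,L_n .
\end{equation}

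\begin{lem}\label{L:lift}
Let $n\geq1$, let $R$ be a simply connected domain containing $0$, and let
$g\colon R\to V_n\setminus\{0\}$ be holomorphic or anti-holomorphic. Assume that $g(0)=z_n$ and
that $\arg g$ varies by at most $N/2$. Then there is a holomorphic or anti-holomorphic map
$G\colon R\to U_0$, with $G(0)=z_0$, such that for all $\xi,\xi'\in R$:
\begin{itemize}
\item[i.] if $G(\xi)=G(\xi')$, then $f_n(g(\xi))=f_n(g(\xi'))$;
\item[ii.] if $G(\xi)\in\Gamma_0$, then $f_n(g(\xi))\in\Gamma_n$;
\item[iii.] $G(\xi)$ can be iterated $n$ times by $f_0$.
\end{itemize}
\end{lem}

\begin{proof}
Put $m:=n-1$, and let $\tilde g\colon R\to D_m$ be the lift of $g$ under $\ex$ with
$\tilde g(0)=w_m$. Then
\[|\Re\tilde g-\Re w_m|\leq N/(4\pi)<0.1\,L_m .\]
Hence $\tilde g(R)\subset W_m$, and we may define
$g_m:=\phi_m\circ\tilde g\colon R\to U_m\setminus\{0\}$. Let
$j:=\lceil1.3\,L_m-\Re w_m\rceil\geq1$. The real part of $\tilde g+j$ lies between $1.2\,L_m$
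and $1.4\,L_m+1$, so $E_m(\tilde g+j)$ takes values in $\Sigma_m'$. By \eqref{E:return},
$f_m\co{j}\circ g_m=\phi_m(E_m(\tilde g+j))$. Applying $\pi_m$, we obtain
\[f_n\circ g=T_m\circ(f_m\circ g_m),\qquad\text{where } T_m:=\pi_m\circ f_m\co{(j-1)} .\]
We have $g_m(0)=z_m$. If $m\geq1$, then $\arg g_m$ varies by $O(1)\leq N/2$, by
Lemma~\ref{L:arg}, and we may repeat the construction with $g_m$. After $n$ steps we arrive at a
map $G:=g_0$ with
\[f_n\circ g=T_{n-1}\circ\dots\circ T_0\circ f_0\circ G .\]
Part i is now immediate. Parts ii and iii follow by applying Lemma~\ref{L:orbits}-iii and
Lemma~\ref{L:orbits}-i, respectively, to each factor $T_m$.
\end{proof}

\section{Porosity and area of the post-critical set}\label{S:area}

\subsection{Holes on deep levels}
We need two estimates, whose proofs are given in Section~\ref{S:fatou}. The first provides the
holes used in \cite{Ch13,Ch19}. The second is a coarse monotonicity of $|\phi_n(w)|$ in $\Im w$.

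\begin{propo}\label{P:outer}
There is a universal constant $C_1$ such that, for $n\geq1$ and $C_1\alpha_n\leq r\leq1/C_1$,
there is a ball $B=B(x,r')\subset U_n$ with $|x|=r$, $r'\asymp r$, and
$f_n(B)\cap\Gamma_n=\varnothing$.
\end{propo}

\begin{propo}\label{P:monotone}
If $n\geq1$, $w,w'\in W_n$, and $\Im w'\leq\Im w+L_n$, then
\[\frac{1}{|\phi_n(w')|}\preceq L_n+\frac1{|\phi_n(w)|}.\]
\end{propo}

By \eqref{E:lambda}, we may fix a universal $\kappa>0$ such that, for $n\geq1$ and $x,z\in V_n$,
\begin{equation}\label{E:kappa}
\kappa|z|\leq1/C_1,\qquad\text{and}\qquad
|x|\leq\kappa|z|\ \Longrightarrow\ |\lambda_n^{-1}(x)|\leq|\lambda_n^{-1}(z)| .
\end{equation}

\begin{lem}\label{L:holes}
Let $z_n$ be as in \eqref{E:chain}. For infinitely many $n$ there is a ball
$B=B(x,r')\subset V_n$ with
\[|x|\leq\kappa|z_n|,\qquad r'\asymp|x|\asymp|z_n|,\qquad f_n(B)\cap\Gamma_n=\varnothing .\]
\end{lem}

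\begin{proof}
If $\kappa|z_n|\geq C_1\alpha_n$ for infinitely many $n$, apply Proposition~\ref{P:outer} with
$r=\kappa|z_n|$.

Otherwise there is $n_0\geq1$ such that $L_n<C_1/(\kappa|z_n|)$ for all $n\geq n_0$. By
Proposition~\ref{P:monotone} there is then a universal $C_2\geq1$ such that, for $n\geq n_0$ and
$w\in W_n$,
\begin{equation}\label{E:gap}
|\phi_n(w)|<\frac{|z_n|}{C_2}\quad\Longrightarrow\quad\Im w>\Im w_n+L_n
\quad\Longrightarrow\quad|\ex(w)|<\frac{|z_{n+1}|}{C_2}.
\end{equation}
The second implication holds once $e^{2\pi N}\geq C_2$. We claim that
\[|f_n\co{j}(v)|\geq|z_n|/C_2\qquad\text{for all } n\geq n_0 \text{ and } j\geq0 .\]
If not, take a pair $(n,j)$ violating this with $j$ as small as possible. We have $j\geq1$,
since $|z_n|<C_1/(\kappa N)<|v|$. By Lemma~\ref{L:orbits}-ii and \eqref{E:gap}, the inequality
also fails for a pair $(n+1,i)$ with $i<j$. This is a contradiction.

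So $\Gamma_n$ misses $B(0,|z_n|/C_2)$ for $n\geq n_0$. Since $|f_n(z)|\asymp|z|$, we may take
for $x$ a small universal multiple of $z_n$, and $r'=|x|/2$.
\end{proof}

\subsection{Holes on the top level}
We use the following classical property of maps of bounded valence.

\begin{lem}\label{L:valence}
Let $R$ be an open rectangle, $X\subset R$ a compact set, $\delta>0$ a number with
$B(X,\delta)\subset R$, and $p$ a positive integer. There is $c>0$ such that every holomorphic
or anti-holomorphic map $G\colon R\to\cc$ which is at most $p$-to-one satisfies
\[G(B(\xi,\delta))\supset B(G(\xi),\,c\diam G(X))\qquad\text{for all }\xi\in X .\]
\end{lem}

\begin{proof}
We may assume that $G$ is holomorphic. Fix a conformal map $\chi$ from $\dd$ onto $R$, and write
$G(\chi(u))=\sum c_\nu u^\nu$. The local degree of $G$ is at most $p$. So, after composing $G$
with an affine map, we may assume that $c_0=0$ and $\max_{1\leq\nu\leq p}|c_\nu|=1$.
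Cartwright's theorem (\cite{Ca35}, \cite[Chapter~2]{Ha94}) states that a $p$-valent function on
$\dd$ with this normalization is bounded by $A_p(1-|u|)^{-2p}$, where $A_p$ depends only on $p$.
Thus the normalized maps $G$ form a locally bounded family with no constant limits. In
particular, $\diam G(X)$ is bounded. If the lemma failed, there would be normalized maps $G_i$,
points $\xi_i\in X$, and values $y_i\notin G_i(B(\xi_i,\delta))$ with $y_i-G_i(\xi_i)\to0$. Along
a convergent subsequence this contradicts Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We work with $Q_\alpha$, whose post-critical set is $\overline{\Gamma_0}$. The points of
$\overline{\Gamma_0}\setminus\omega_0$ are isolated in $\overline{\Gamma_0}$, and for them any
$\eta\leq1/2$ will do. So let $z_0\in\omega_0\setminus\{0\}$, choose the sequence
\eqref{E:chain}, and let $n$ and $B=B(x,r')$ be as in Lemma~\ref{L:holes}.

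Put $u:=\lambda_n^{-1}(z_n)$, so that $0<|u|<\rho$, and define
\[g(\xi):=\lambda_n(ue^{\xi})\qquad\text{for }\Re\xi<\log(1/\rho).\]
Then $g(0)=z_n$. By \eqref{E:lambda} and \eqref{E:kappa}, there is a universal $C_3$ such that
$x=g(\xi_n)$ for some $\xi_n$ in
\[X:=[-C_3,0]+\Bi[-\pi,\pi].\]
We restrict $g$ to the rectangle $R:=(-C_3-1,\log(1/\rho))+\Bi(-4,4)$. By \eqref{E:lambda}, on
$R$ the function $\arg g$ varies by $O(1)\leq N/2$, and $|g'|\preceq|z_n|$. Hence there is a
universal $\delta>0$ with $B(X,\delta)\subset R$ and $g(B(\xi_n,\delta))\subset B$.

Let $G$ be the map given by Lemma~\ref{L:lift}, and put $d_n:=\diam G(X)$. The map
\[f_n(g(\xi))=P(\tau(ue^\xi))\]
is at most six-to-one on $R$. By Lemma~\ref{L:lift}-i, so is $G$. In particular $d_n>0$, and
Lemma~\ref{L:valence} applies with a universal $c$. By Lemma~\ref{L:lift}-ii, the open set
$G(B(\xi_n,\delta))$ misses $\Gamma_0$, and hence its closure. Therefore
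\[B(G(\xi_n),cd_n)\subset B(z_0,(1+c)d_n)\setminus\overline{\Gamma_0}.\]

It remains to see that $d_n\to0$. By Lemma~\ref{L:valence} at $\xi=0$, we have
$B(z_0,cd_n)\subset G(R)$. By Lemma~\ref{L:lift}-iii, the points of this ball can be iterated
$n$ times within the bounded set $U_0$. If $d_n$ did not tend to $0$, all points near $z_0$
would have bounded orbits. This is impossible, as $z_0$ lies in the Julia set. The theorem
follows, with $\eta:=\min\{1/2,\,c/(1+c)\}$.
\end{proof}

\section{Estimates on the perturbed Fatou coordinate}\label{S:fatou}

In this section $n\geq1$ is fixed, and we write $f,\phi,\Sigma,W,\alpha,L,b$ for
$f_n,\phi_n,\Sigma_n,W_n,\alpha_n,L_n,b_n$.

\subsection{The derivative}
Let $\Sigma''$ be the set of points of $\Sigma$ whose distance $d$ to $\partial\Sigma$ is at
least $2$. For $w\in\Sigma''$, the Koebe distortion theorem on $B(w,d)$ gives
\[\phi(w+1)-\phi(w)=\phi'(w)\,e^{O(1/d)} .\]
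This is a standard way to estimate Fatou coordinates; see \cite[Appendix]{Sh98}. With
$z:=\phi(w)$, the left side equals $f(z)-z$. So by \eqref{E:f},
\begin{equation}\label{E:derivative}
\frac{\phi'(w)}{\phi(w)}=\big(2\pi\Bi\alpha+bz+O(\alpha^2+|z|^2)\big)\,e^{O(1/d)} .
\end{equation}
In particular, if the universal constant $C_1\geq1$ is large enough, then on $\Sigma''$
\begin{equation}\label{E:modulus}
|\phi'(w)|\preceq|z|(\alpha+|z|),\qquad\text{and}\qquad
|\phi'(w)|\asymp|z|^2\ \text{ when } C_1\alpha\leq|z|\leq1/C_1 .
\end{equation}

\subsection{Proofs of the two estimates}

\begin{proof}[Proof of Proposition~\ref{P:outer}]
Choose a universal $H>0$ such that $\ex(w)\notin V_{n+1}$ when $\Im w<-H$, and let
\[\Pi:=\{w\mid 1<\Re w<L/2-1,\ \Im w<-H\}.\]
For $w\in\Pi$ we have $\pi_n(f(\phi(w)))=\ex(w)\notin\Gamma_{n+1}$. By
Lemma~\ref{L:orbits}-iii, $f(\phi(\Pi))$ misses $\Gamma_n$. So it is enough to find the ball $B$
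inside $\phi(\Pi)$. Consider the path
\[\gamma(t):=1+\min\{t,L/5\}-(H+t)\Bi,\qquad t\geq2 .\]
It lies in $\Sigma''$, and $B(\gamma(t),\min\{t,L/5\})\subset\Pi$.

By \eqref{E:f}, $|\phi(3)|=|f\co{2}(v)|\asymp1$. By \eqref{E:modulus}, $\phi'/\phi=O(1)$ on the
segment from $3$ to $\gamma(2)$. Hence $|\phi(\gamma(2))|\asymp1$. As $t\to\infty$,
$|\phi(\gamma(t))|$ tends to $|\sigma|\leq\Bk\alpha$. Thus, for $C_1$ large enough,
$|\sigma|<r<|\phi(\gamma(2))|$, and there is a first time $t$ with $|\phi(\gamma(t))|=r$. Put
$x:=\phi(\gamma(t))$.

On $\gamma([2,t])$ we have $|\phi|\geq r\geq\alpha$, so $(1/\phi)'=O(1)$ by \eqref{E:modulus}.
Integrating gives $1/r\preceq t$. Also $1/r\leq L$. Hence $\Pi$ contains a ball about
$\gamma(t)$ of radius $\asymp1/r$. By \eqref{E:modulus}, $|\phi'(\gamma(t))|\asymp r^2$. The
Koebe $1/4$-theorem now shows that $\phi(\Pi)$ contains a ball about $x$ of radius $\asymp r$.
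\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:monotone}]
Define
\[M(w):=\log\Big(L+\frac1{|\phi(w)|}\Big)\quad(w\in\Sigma\cup W),\qquad
\mu(y):=M(L/2+y\Bi)\quad(y\in\mathbb R).\]
It suffices to show that $M(w')\leq M(w)+O(1)$. By \eqref{E:modulus}, on $\Sigma''$ we have
\begin{equation}\label{E:gradient}
|\nabla M|=\frac{\alpha\,|\phi'|}{|\phi|\,(\alpha+|\phi|)}\preceq\frac1L .
\end{equation}

\emph{Step 1.} For every $\zeta\in W$, $M(\zeta)=\mu(\Im\zeta)+O(1)$.

On $\Sigma''$ this follows from \eqref{E:gradient}. If $\Re E_n(\zeta)<2$, then $\zeta$ differs
from a point of $\Sigma''$ by a bounded integer, and each translation by one changes $M$ by
$O(1)$, because $|f(z)|\asymp|z|$. Otherwise $E_n(\zeta)\in\Sigma''$, and by
Lemma~\ref{L:return} we have $M(\zeta)=M(E_n(\zeta))$ and $\Im E_n(\zeta)=\Im\zeta+O(1)$.
\medskip

\emph{Step 2.} If $y'\leq y$, then $\mu(y')\leq\mu(y)+O(1)$.

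On the line $\Re w=L/2$ we have $d\asymp L$. With $z=\phi(L/2+y\Bi)$, \eqref{E:derivative} gives
\[\frac{\partial}{\partial y}\log|\phi(L/2+y\Bi)|=-2\pi\alpha+O(\alpha^2+|z|).\]
For a small universal $\varepsilon>0$, this is negative whenever $|z|\leq\varepsilon\alpha$. In
other words, $\mu$ has positive derivative wherever $\mu\geq\mu_0:=\log L+\log(1+1/\varepsilon)$.
If $\mu(y')\geq\mu_0$, then $\mu$ increases on $[y',\infty)$, and $\mu(y')\leq\mu(y)$. If not,
then $\mu(y')<\mu_0\leq\mu(y)+\log(1+1/\varepsilon)$, since $\mu\geq\log L$ everywhere.
\medskip

Combining the two steps with \eqref{E:gradient}, we conclude that
\[M(w')\leq\mu(\Im w+L)+O(1)\leq\mu(\Im w)+O(1)\leq M(w)+O(1).\qedhere\]
\end{proof}

\begin{thebibliography}{RRRS11}

\bibitem[BC12]{BC12} X.~Buff and A.~Ch\'eritat, \emph{Quadratic Julia sets with positive area},
Ann. of Math. (2) \textbf{176} (2012), 673--746.

\bibitem[Ca35]{Ca35} M.~L.~Cartwright, \emph{Some inequalities in the theory of functions},
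Math. Ann. \textbf{111} (1935), 98--118.

\bibitem[Ch13]{Ch13} D.~Cheraghi, \emph{Typical orbits of quadratic polynomials with a neutral
fixed point: Brjuno type}, Comm. Math. Phys. \textbf{322} (2013), 999--1035. Numbering as in
arXiv:1202.2282.

\bibitem[Ch19]{Ch19} D.~Cheraghi, \emph{Typical orbits of quadratic polynomials with a neutral
fixed point: non-Brjuno type}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 59--138.

\bibitem[DL22]{DL22} D.~Dudko and M.~Lyubich, \emph{Uniform a priori bounds for neutral
renormalization}, arXiv:2210.09280.

\bibitem[Ha94]{Ha94} W.~K.~Hayman, \emph{Multivalent functions}, second edition, Cambridge
University Press, 1994.

\bibitem[IS06]{IS06} H.~Inou and M.~Shishikura, \emph{The renormalization for parabolic fixed
points and their perturbation}, preprint, Kyoto University, 2006.

\bibitem[Li26]{Li26} W.~R.~Lim, \emph{Lebesgue measure of the postcritical set of neutral
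quadratic polynomials}, arXiv:2609.35563.

\bibitem[Ly83]{Ly83} M.~Lyubich, \emph{Typical behavior of trajectories of a rational mapping of
the sphere}, Dokl. Akad. Nauk SSSR \textbf{268} (1983), 29--32.

\bibitem[Mi06]{Mi06} J.~Milnor, \emph{Dynamics in one complex variable}, third edition,
Princeton University Press, 2006.

\bibitem[PZ04]{PZ04} C.~L.~Petersen and S.~Zakeri, \emph{On the Julia set of a typical quadratic
polynomial with a Siegel disk}, Ann. of Math. (2) \textbf{159} (2004), 1--52.

\bibitem[RRRS11]{RRRS11} G.~Rottenfusser, J.~R\"uckert, L.~Rempe and D.~Schleicher,
\emph{Dynamic rays of bounded-type entire functions}, Ann. of Math. (2) \textbf{173} (2011),
77--125.

\bibitem[Sh98]{Sh98} M.~Shishikura, \emph{The Hausdorff dimension of the boundary of the
Mandelbrot set and Julia sets}, Ann. of Math. (2) \textbf{147} (1998), 225--267.

\bibitem[SY]{SY} M.~Shishikura and F.~Yang, \emph{The high type quadratic Siegel disks are
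Jordan domains}, arXiv:1608.04106.

\bibitem[Yo95]{Yo95} J.-C.~Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes
quadratiques}, Ast\'erisque \textbf{231} (1995), 3--88.

\end{thebibliography}

\end{document}
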